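\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\bbP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\cB{\mathcal B}
\newcommand\cBc{\overline{\mathcal B}}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\sgn{\operatorname{sgn}}

\title[Exchangeable hypergraphs and $\beta$-models]
{Exchangeable hypergraphs, degree sequences and $\beta$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}
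\subjclass[2020]{60G09, 05C80, 05C65, 62B05}

\begin{document}

\begin{abstract}
We find all infinite exchangeable random graphs in which the probability of a
finite graph depends only on its degrees. This solves the symmetric version of
the problem that Lauritzen solved for Rasch matrices. We also solve the problem
for $k$-uniform hypergraphs and the degrees of their $j$-sets, for all $j<k$:
the solutions are exactly the limits of mixtures of $\beta$-models.

As a consequence, we prove a maximum entropy principle for dense hypergraphs
with prescribed degrees or codegrees. If a degree sequence has at least one
realization, and is close to that of an edge weighting bounded away from $0$
and $1$, then a uniformly random realization is within $o(n^k)$ edits of the
maximum entropy model. The second hypothesis cannot be omitted, even for vertex
degrees in $3$-uniform hypergraphs.
\end{abstract}

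\maketitle

\section{Introduction}\label{Sintro}

Let $G$ be a random graph on the vertex set $\bbN$ whose distribution is
unchanged when the vertices are permuted. Following Lauritzen \cite{L03,L08},
we call $G$ \emph{summarized} if the probability of seeing a given graph on the
first $n$ vertices depends only on the degrees of that graph. Thus the degree
sequence is a sufficient statistic. The standard example is the \emph{marginal
$\beta$-model}: the vertices receive i.i.d.\ real weights $\beta_i$, and then
each edge $il$ is included independently with log-odds $\beta_i+\beta_l$.

The bipartite version of this notion goes back to Diaconis and Freedman
\cite{DF}, and Lauritzen \cite{L03} proved that every summarized binary matrix
with exchangeable rows and columns is a mixture of random Rasch matrices. The
symmetric version was taken up by Lauritzen \cite{L08} and by Lauritzen,
Rinaldo and Sadeghi \cite[Section 5]{LRS}. These papers leave open the problem
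of finding all summarized exchangeable graphs.

In the present paper we solve this problem (Theorem \ref{Tgraph}), and also its
extension to uniform hypergraphs, where the statistic may consist of the
degrees of vertices, of pairs, or of sets of any fixed size (Theorem
\ref{Tmain}). The extension has consequences for finite hypergraphs. A limit of
uniformly random hypergraphs with given degrees is always summarized, and we
use this to prove a hypergraph version (Theorem \ref{Tfinite}) of the theorem
of Chatterjee, Diaconis and Sly \cite{CDS} on dense random graphs with given
degrees. We also show that the maximum entropy principle can fail completely
for hypergraphs (Theorem \ref{Tcounter}).

The proof of the classification has three parts. We first express the property
as a family of polynomial equations that certain conditional edge probabilities
satisfy almost surely (Section \ref{Stransfer}). For hypergraphs these
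equations are too weak on any fixed vertex set. However, by an analytic
argument they remain true when vertices are repeated (Section \ref{Sanal}).
The larger system obtained in this way can be solved by linear programming
duality (Section \ref{Salg}).

\begin{remark}
Results on hypergraphs with exactly prescribed degrees are usually proved by
estimating a Fourier integral, as in \cite{BH,GIMM,KLP}. That method gives much
more precise answers than ours when it applies, but it needs control of every
single degree. Our method gives no rate of convergence. In return, it allows
arbitrary degrees on a vanishing proportion of the sets, and divisibility
conditions never have to be examined.
\end{remark}

\section{Notation, earlier work and main results}\label{Smain}

We fix integers $1\le j<k$ and write $[n]:=\{1,\dots,n\}$. A \emph{$k$-graph}
on $V$ is a subset of $\binom Vk$, and we identify it with its indicator
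vector. The letters $e,f$ denote $k$-sets and $S$ denotes a $j$-set. For finite
$V$, $x\in\bbR^{\binom Vk}$ and $\beta\in\bbR^{\binom Vj}$, let
\begin{equation}
 (\partial x)_S:=\sum_{e\supset S}x_e,\qquad
 (\partial^*\beta)_e:=\sum_{S\subset e}\beta_S .
\end{equation}
Then $\langle\partial x,\beta\rangle=\langle x,\partial^*\beta\rangle$. The
\emph{degree sequence} of a $k$-graph $F$ is $\partial F$; ordinary graphs and
degrees are the case $k=2$, $j=1$. By Gottlieb \cite{Gottlieb},
\begin{equation}\label{inj}
 \partial^*\text{ is injective when }|V|\ge k+j .
\end{equation}

If $p=(p_e)$ has entries in $[0,1]$, then $G(p)$ is the random $k$-graph that
contains each $e$ independently with probability $p_e$, and
$\pi_p(F):=\bbP(G(p)=F)$. Let $\Lambda(t):=1/(1+\exp(-t))$. The
\emph{$\beta$-model} is $G(p)$ with $p_e=\Lambda((\partial^*\beta)_e)$; see
\cite{CDS} for graphs and \cite{Stasi} for hypergraphs with $j=1$. For this
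model,
\begin{equation}\label{expfam}
 \pi_p(F)=\exp\langle\beta,\partial F\rangle\prod_e(1-p_e).
\end{equation}
We let $\cB_n$ be the set of all such vectors $p$ for $V=[n]$, and $\cBc_n$ its
closure in $[0,1]^{\binom{[n]}k}$.

A random array indexed by $\binom{\bbN}k$ or $\binom{\bbN}j$ is
\emph{exchangeable} if its distribution is invariant under finite permutations
of $\bbN$, or equivalently under all injections $\bbN\to\bbN$. If $Y$ is such
an array, $Y^{[n]}$ is its restriction to subsets of $[n]$. For a random
$k$-graph $G$ on $\bbN$ we write $G_n$ for the subgraph induced on $[n]$.
Convergence in distribution means convergence of the law of $G_n$ for each $n$.

\begin{definition}
An exchangeable random $k$-graph $G$ is \emph{summarized} if
$\bbP(G_n=F)=\bbP(G_n=F')$ for all $n$ and all $k$-graphs $F,F'$ on $[n]$ with
$\partial F=\partial F'$.
\end{definition}

\begin{definition}
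A \emph{mixed $\beta$-model} is obtained by first choosing an exchangeable real
array $(\beta_S)_{S\in\binom{\bbN}j}$, and then sampling from the $\beta$-model
with these parameters. If $j=1$ and the $\beta_i$ are i.i.d., it is a
\emph{marginal $\beta$-model}.
\end{definition}

Mixed $\beta$-models are summarized, by \eqref{expfam}. For a finite random
graph whose edges are independent, with probabilities in $(0,1)$, a converse
was proved by Csisz\'ar et al.\ \cite{Csiszar}. Our main theorem is a converse
that assumes neither independence nor positivity. To state it, let $X_e$ be the
indicator of $e\in G$, and let
\begin{equation}\label{Pe}
 P_e:=\E\bigl(X_e\mid X_f,\ f\neq e\bigr).
\end{equation}

\begin{theorem}\label{Tmain}
For an exchangeable random $k$-graph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is summarized.
\item[(ii)] For every $n\ge k$, almost surely $P^{[n]}\in\cBc_n$.
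\item[(iii)] $G$ is a limit in distribution of mixed $\beta$-models.
\end{enumerate}
Moreover, $G$ has the distribution of a mixed $\beta$-model if and only if it
is summarized and $0<P_e<1$ almost surely.
\end{theorem}

For graphs the limits in (iii) can be listed. Given a probability measure $\mu$
on $\bbR^2$, let $(a_i,b_i)_{i\in\bbN}$ be i.i.d.\ with law $\mu$. Let $G_\mu$
be the random graph whose edges are conditionally independent with
probabilities
\begin{equation}\label{gmu}
 p_{il}=\begin{cases}
 1,& a_i+a_l>0,\\
 \Lambda(b_i+b_l),& a_i+a_l=0,\\
 0,& a_i+a_l<0.
 \end{cases}
\end{equation}
An exchangeable graph is \emph{dissociated} if disjoint vertex sets induce
independent subgraphs. The dissociated laws are the extreme points of the set
of exchangeable laws \cite[Theorem 5.5]{DJ}.

\begin{theorem}\label{Tgraph}
Let $k=2$ and $j=1$. An exchangeable random graph is summarized if and only if
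its law is a mixture of the laws of the graphs $G_\mu$. It is summarized and
dissociated if and only if it has the law of some $G_\mu$.
\end{theorem}

\begin{example}
If $a_i=0$, then $G_\mu$ is a marginal $\beta$-model. If $a_i$ has a continuous
distribution, then $G_\mu$ is a random threshold graph. If $\mu$ is uniform on
$\{(0,0),(1,0)\}$, then every finite graph has positive probability.
Nevertheless, this $G_\mu$ is not a mixed $\beta$-model, since some of its
vertices are adjacent to all others.
\end{example}

We turn to finite hypergraphs. Let $N(d)$ be the number of $k$-graphs on $[n]$
with degree sequence $d$. Define
\[
 h(t):=-t\log t-(1-t)\log(1-t),\qquad H(x):=\sum_e h(x_e).
\]
If $N(d)\ge1$, let $p(d)$ be the unique maximizer of $H(x)$ over all
$x\in[0,1]^{\binom{[n]}k}$ with $\partial x=d$. The \emph{maximum entropy
principle} predicts that $\log N(d)$ is close to $H(p(d))$, and that a random
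realization of $d$ resembles $G(p(d))$.

For bipartite graphs, Barvinok \cite{Barvinok} proved the first prediction with
error $O(n\log n)$ for all degree sequences. For graphs, Chatterjee, Diaconis
and Sly \cite{CDS} and Barvinok and Hartigan \cite{BH} treated dense sequences
away from the boundary of the Erd\H{o}s--Gallai conditions, and Mehrdad
\cite{Mehrdad} has recently obtained results at every density. For hypergraphs
with $j=1$, Greenhill, Isaev, Makai and McKay \cite{GIMM} found an asymptotic
formula for $N(d)$, assuming a uniform bound on the differences between the
parameters $\beta_i$ of $p(d)$. Kuperberg, Lovett and Peled \cite{KLP} counted
designs, which is the case of constant $d$ and any $j$. The next theorem allows
any $j$ and irregular degrees.

\begin{theorem}\label{Tfinite}
For each $n$, let $d_n$ be the degree sequence of some $k$-graph on $[n]$.
Suppose that there are a constant $c>0$ and vectors
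$q_n\in[c,1-c]^{\binom{[n]}k}$ such that
\begin{equation}\label{interior}
 \|d_n-\partial q_n\|_1=o(n^k).
\end{equation}
Then
\begin{equation}\label{count}
 \log N(d_n)=H(p(d_n))+o(n^k).
\end{equation}
Furthermore, a uniformly random $k$-graph $\Gamma_n$ with degree sequence $d_n$
can be coupled with $G(p(d_n))$ so that
$\E\,|\Gamma_n\mathbin{\triangle}G(p(d_n))|=o(n^k)$.
\end{theorem}

In particular, the two models have asymptotically the same subgraph densities.
The hypothesis holds in the setting of \cite[Theorem 1.1]{CDS}, since the
limiting graphon there is bounded away from $0$ and $1$.

\begin{example}\label{Ereg}
Let $0<\alpha<1$, and let $F_n$ be any $k$-graphs on $[n]$ in which all but
$o(n^j)$ of the $j$-sets have degree $(\alpha+o(1))\binom{n-j}{k-j}$. Then a
uniformly random $k$-graph with exactly the same degree sequence as $F_n$ can
be coupled with the binomial random $k$-graph of density $\alpha$ so that they
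differ in $o(n^k)$ edges on average. See Section \ref{Sfinite}.
\end{example}

In contrast to the bipartite case, some condition such as \eqref{interior} is
needed.

\begin{theorem}\label{Tcounter}
Let $k=3$ and $j=1$. There is a constant $c>0$ such that, for infinitely many
$n$, some degree sequence $d$ on $[n]$ has $N(d)=1$ and $H(p(d))\ge cn^3$.
\end{theorem}

\begin{remark}
For graphs, a natural alternative route to Theorem \ref{Tmain} is to condition
on the degrees of $G_n$ and apply estimates such as those in \cite{Mehrdad}.
Theorem \ref{Tcounter} shows that for hypergraphs no such estimate holds for
all degree sequences. We argue in the opposite direction, and deduce the finite
result from the infinite one.
\end{remark}

\section{Transfer to conditional edge probabilities}\label{Stransfer}

Let $G$ be an exchangeable random $k$-graph, and let $\cO_n$ be the
$\sigma$-field generated by all $X_f$ with $f\not\subset[n]$. The first lemma
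uses a standard contraction argument; see \cite[Lemma 1.3]{Kallenberg}.

\begin{lemma}\label{Lcond}
The array $(P_e)$ is exchangeable. For each $n$, the vector $P^{[n]}$ is a.s.\
equal to an $\cO_n$-measurable vector, and the conditional law of $G_n$ given
$\cO_n$ is that of $G(P^{[n]})$.
\end{lemma}

\begin{proof}
Exchangeability holds because \eqref{Pe} commutes with permutations of $\bbN$.
Fix $e\subset[n]$, put $V:=e\cup\{n+1,n+2,\dots\}$, and let
\[
 P_e':=\E\bigl(X_e\mid X_f,\ f\subset V,\ f\ne e\bigr).
\]
This variable is $\cO_n$-measurable. There is a bijection $\bbN\to V$ fixing
$e$, so $P_e'$ and $P_e$ have the same distribution. Since $P_e'$ is a
conditional expectation of $P_e$,
\[
 \E(P_e-P_e')^2=\E P_e^2-\E (P_e')^2=0.
\]
Now let $e_1,\dots,e_r\subset[n]$ be distinct. Conditioning first on all
indicators except $X_{e_1}$, we get
\[
 \E(X_{e_1}\cdots X_{e_r}\mid\cO_n)
 =P_{e_1}\,\E(X_{e_2}\cdots X_{e_r}\mid\cO_n).
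\]
By induction this equals $P_{e_1}\cdots P_{e_r}$, which proves the last claim.
\end{proof}

A \emph{trade} on $[n]$ is an integer vector $z=(z_e)$ with $\partial z=0$. It
is \emph{simple} if all its entries lie in $\{-1,0,1\}$. We define
\begin{equation}
 M_z(p):=\prod_{e:\,z_e>0}p_e^{z_e}\prod_{e:\,z_e<0}(1-p_e)^{-z_e}.
\end{equation}

\begin{lemma}\label{Lsimple}
If $G$ is summarized and $z$ is a simple trade, then $M_z(P)=M_{-z}(P)$ a.s.
\end{lemma}

\begin{proof}
Let $z$ be a simple trade on $[n]$. Let $\cE_z$ be the event that $X_e=1$
whenever $z_e=1$, and $X_e=0$ whenever $z_e=-1$. For any $n'\ge n$, the map
$F\mapsto F-z$ is a bijection from the $k$-graphs on $[n']$ satisfying $\cE_z$
to those satisfying $\cE_{-z}$. It preserves the degree sequence, and it
changes only $k$-sets contained in $[n]$. Hence
$\bbP(\cE_z\cap A)=\bbP(\cE_{-z}\cap A)$ for every event $A\in\cO_n$ that
depends on finitely many indicators, and therefore for every $A\in\cO_n$. Thus
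$\bbP(\cE_z\mid\cO_n)=\bbP(\cE_{-z}\mid\cO_n)$ a.s. By Lemma \ref{Lcond}, the
two sides are $M_z(P)$ and $M_{-z}(P)$.
\end{proof}

\section{The analytic step}\label{Sanal}

Let $n,t\ge1$, and define $\rho:[nt]\to[n]$ by $\rho(v):=\lceil v/t\rceil$. We
regard the points of $\rho^{-1}(i)$ as copies of the vertex $i$. A subset of
$[nt]$ is \emph{transversal} if $\rho$ is injective on it, and $\cT$ denotes
the set of transversal $k$-sets.

The next lemma says that an almost sure identity survives when the copies of
each vertex are made equal. For graphons, results of this type were proved by
Janson \cite[Lemma 5.3]{Janson} and, in a stronger form, by Petrov
\cite{Petrov}. Janson and S\'os \cite[Section 5]{JS} use them to reduce
questions on quasi-randomness to algebra. We need only transversal sets, and
for these the Lebesgue differentiation theorem is enough.

\begin{lemma}\label{Lrepeat}
Let $(Y_e)$ be an exchangeable array with values in $[0,1]$, and let
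$\Phi:[0,1]^{\cT}\to\bbR$ be continuous. If
$\Phi\bigl((Y_f)_{f\in\cT}\bigr)=0$ a.s., then
$\Phi\bigl((Y_{\rho(f)})_{f\in\cT}\bigr)=0$ a.s.
\end{lemma}

\begin{proof}
By the Aldous--Hoover theorem \cite[Theorem 7.22]{Kallenberg}, we may assume
that $Y_e=W(\xi^e)$ for a Borel function $W:[0,1]^{2^k}\to[0,1]$. Here the
variables $\xi_A$, for $A\subset\bbN$ with $|A|\le k$, are independent and
uniform on $[0,1]$. The vector $\xi^e$ lists $(\xi_A)_{A\subset e}$ in the
order determined by the increasing bijection $[k]\to e$.

Almost surely, $\xi^e$ is a Lebesgue point of $W$ in the open cube for every
$e\subset[n]$. Fix a value $x=(x_A)_{A\subset[n]}$ of these variables with this
property. For small $\eps>0$ and transversal $A\subset[nt]$ with $|A|\le k$,
let the variables $\eta_A$ be independent, with $\eta_A$ uniform on
$(x_{\rho(A)}-\eps,\,x_{\rho(A)}+\eps)$. Their joint law is absolutely
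continuous with respect to that of the corresponding $\xi_A$. Hence
\begin{equation}\label{phieta}
 \Phi\bigl((W(\eta^f))_{f\in\cT}\bigr)=0\quad\text{a.s.}
\end{equation}
For $f\in\cT$, the map $\rho$ is increasing on $f$, so $\eta^f$ is uniform on
the cube of side $2\eps$ centred at $x^{\rho(f)}$. Therefore
$\E|W(\eta^f)-W(x^{\rho(f)})|\to0$ as $\eps\to0$. Since $\Phi$ is continuous,
\eqref{phieta} gives $\Phi\bigl((W(x^{\rho(f)}))_{f\in\cT}\bigr)=0$.
\end{proof}

This allows us to drop the word ``simple'' from Lemma \ref{Lsimple}.

\begin{lemma}\label{Lall}
If $G$ is summarized, then a.s.\ $M_z(P)=M_{-z}(P)$ for every trade $z$.
\end{lemma}

\begin{proof}
There are countably many trades, so it suffices to consider one trade $z\ne0$
on $[n]$. Let $t:=\max_e|z_e|$. For a $k$-set $f\subset[nt]$, put
$\tilde z_f:=\sgn z_{\rho(f)}$ if $f$ is transversal and
\[
 \sum_{v\in f}v\ \bmod t\ \in\ \{0,1,\dots,|z_{\rho(f)}|-1\},
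\]
and put $\tilde z_f:=0$ otherwise.

Let $S\subset[nt]$ be a transversal $j$-set and let $e\supset\rho(S)$. Each set
$\rho^{-1}(i)$ is a complete residue system modulo $t$, and $j<k$. Thus every
residue occurs as $\sum_{v\in f}v$ for exactly $t^{k-j-1}$ of the sets
$f\supset S$ with $\rho(f)=e$. Consequently,
\[
 (\partial\tilde z)_S=t^{k-j-1}(\partial z)_{\rho(S)}=0.
\]
If $S$ is not transversal, then $(\partial\tilde z)_S=0$ trivially. Hence
$\tilde z$ is a simple trade, supported on $\cT$.

By Lemma \ref{Lsimple} we may apply Lemma \ref{Lrepeat} with $Y=P$ and
$\Phi=M_{\tilde z}-M_{-\tilde z}$. Exactly $t^{k-1}|z_e|$ sets $f$ with
$\rho(f)=e$ have $\tilde z_f\ne0$, so the conclusion reads
\[
 M_z(P)^{t^{k-1}}=M_{-z}(P)^{t^{k-1}}\quad\text{a.s.}
\]
Both $M_z(P)$ and $M_{-z}(P)$ are non-negative, and the lemma follows.
\end{proof}

\section{The algebraic step}\label{Salg}

We now solve the equations in Lemma \ref{Lall}. The result is a form of the
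description of the closure of a log-linear model by binomial equations, due to
Geiger, Meek and Sturmfels \cite{GMS}. We include the short proof.

\begin{lemma}\label{Lalg}
Let $p\in[0,1]^{\binom{[n]}k}$. Then $p\in\cBc_n$ if and only if
$M_z(p)=M_{-z}(p)$ for every trade $z$ on $[n]$. If this holds and $0<p_e<1$
for all $e$, then $p\in\cB_n$.
\end{lemma}

\begin{proof}
If $p\in\cB_n$ has parameters $\beta$, then
$M_z(p)/M_{-z}(p)=\exp\langle z,\partial^*\beta\rangle=1$ for every trade $z$.
By continuity the equations hold on $\cBc_n$.

Conversely, assume the equations. Let $E_0$, $E_1$ and $E_*$ be the sets of $e$
with $p_e=0$, $p_e=1$ and $0<p_e<1$, respectively. For $e\in E_*$, put
$\theta_e:=\Lambda^{-1}(p_e)$. For a trade supported on $E_*$, the equation
says that $\sum_{e\in E_*}z_e\theta_e=0$. Since $\partial$ is an integer
matrix, these trades span the kernel of the restriction of $\partial$ to
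$\bbR^{E_*}$. Hence there is a vector $\beta$ with
\begin{equation}\label{beta}
 (\partial^*\beta)_e=\theta_e,\qquad e\in E_*.
\end{equation}
This already proves the last statement of the lemma.

We claim that there is also a vector $\gamma$ such that $\partial^*\gamma$ is
positive on $E_1$, negative on $E_0$ and zero on $E_*$. If not, Farkas' lemma
gives a rational vector $z$ with $\partial z=0$, such that $z\ge0$ on $E_1$,
$z\le0$ on $E_0$, and $z$ does not vanish identically on $E_0\cup E_1$. After
scaling, $z$ is a trade. Every factor of $M_z(p)$ is then positive, whereas
$M_{-z}(p)$ has a factor equal to $0$. This contradiction proves the claim.

By \eqref{beta} and the claim,
$\Lambda\bigl((\partial^*(\beta+s\gamma))_e\bigr)\to p_e$ for every $e$ as
$s\to\infty$. Thus $p\in\cBc_n$.
\end{proof}

\section{Completing the proof of Theorem \ref{Tmain}}\label{Spf}

(i)$\implies$(ii). This follows from Lemmas \ref{Lall} and \ref{Lalg}.

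(ii)$\implies$(iii). Fix $m\ge k$ and enumerate the rational vectors in
$\bbR^{\binom{[m]}j}$. Let $\beta$ be the first of them such that
$|\Lambda((\partial^*\beta)_e)-P_e|<1/m$ for all $e\subset[m]$. It exists a.s.\
by (ii). Let $v_1,v_2,\dots$ be i.i.d.\ uniform on $[m]$, independent of $P$,
and write $v(A):=\{v_i:i\in A\}$. Define $\beta'_S:=\beta_{v(S)}$ if
$|v(S)|=j$, and $\beta'_S:=0$ otherwise. The array $\beta'$ is exchangeable;
let $G^{(m)}$ be its mixed $\beta$-model.

Conditionally on $v_1,\dots,v_n$ being distinct, $(P_{v(e)})_{e\subset[n]}$ has
the law of $P^{[n]}$, and the edge probabilities of $G^{(m)}_n$ are within
$1/m$ of these values. By Lemma \ref{Lcond}, the total variation distance
between $G^{(m)}_n$ and $G_n$ is therefore at most
$\bigl(\binom n2+\binom nk\bigr)/m$. Now let $m\to\infty$.

(iii)$\implies$(i). Mixed $\beta$-models are summarized by \eqref{expfam}, and
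the property is preserved by limits.

It remains to prove the final statement. In a mixed $\beta$-model, $P_e$ is a
conditional expectation of $\Lambda((\partial^*\beta)_e)$, so $0<P_e<1$ a.s.
Conversely, suppose that $G$ is summarized and $0<P_e<1$ a.s. By Lemmas
\ref{Lall} and \ref{Lalg}, a.s.\ $P^{[n]}\in\cB_n$ for all $n$. By \eqref{inj}
the parameters are unique when $n\ge k+j$. Hence they are consistent as $n$
varies, and define an array $(\beta_S)$ on $\bbN$ with
$P_e=\Lambda((\partial^*\beta)_e)$. Each $\beta_S$ is a linear function of
finitely many of the numbers $\Lambda^{-1}(P_e)$. By uniqueness, the map
$P\mapsto\beta$ commutes with permutations, so $\beta$ is exchangeable. Lemma
\ref{Lcond} shows that its mixed $\beta$-model has the law of $G$. \qed

\section{The case of graphs}\label{Sgraph}

In this section $k=2$ and $j=1$. Let $\cC$ be the set of laws of the random
graphs $G_\mu$.

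\begin{lemma}\label{Lclosed}
The set $\cC$ is the closure of the set of laws of marginal $\beta$-models. In
particular, $\cC$ is compact.
\end{lemma}

\begin{proof}
The marginal $\beta$-model with $\beta_i=ta_i+b_i$ converges to $G_\mu$ as
$t\to\infty$, by dominated convergence.

For the converse, consider a convergent sequence of marginal $\beta$-models
$G^{(m)}$. Let $r_m:(0,1)\to[0,\infty)$ be the quantile function of $|\beta_1|$
in the $m$th model. We may represent $\beta_1$ as $s\,r_m(u)$, where $u$ is
uniform on $(0,1)$ and $s=\pm1$ has some conditional probability $g_m(u,s)$
given $u$.

By passing to a subsequence, we may assume that $g_m(\cdot,s)\to g(\cdot,s)$
weak$^*$ in $L^\infty(0,1)$ for $s=\pm1$. By Helly's selection theorem, we may
also assume that the monotone functions $r_m$, and $r_m-r_m(w)$ for each
rational $w\in(0,1)$, converge pointwise in $[-\infty,\infty]$. Let
$r:=\lim r_m$. The limit
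\[
 \delta(u,u'):=\lim_{m\to\infty}\bigl(r_m(u)-r_m(u')\bigr)\in[-\infty,\infty]
\]
then exists for all $u,u'$. Indeed, if $u>u'$, inserting a rational
$w\in(u',u)$ writes the difference as a sum of two non-negative terms that both
converge in $[0,\infty]$.

Call $u$ and $u'$ equivalent if $\delta(u,u')$ is finite. The classes are
intervals, possibly single points. The set $I_0:=\{u:r(u)<\infty\}$ is either
empty or the leftmost class. Let $\bar u$ be the midpoint of the class of $u$,
and define
\[
 (a(u),b(u)):=\begin{cases}
 (0,\ r(u)),& u\in I_0,\\
 (\bar u,\ \delta(u,\bar u)),& u\notin I_0.
 \end{cases}
\]
These functions are finite and measurable. The function $a$ is non-decreasing,
it vanishes exactly on $I_0$, and its level sets are the classes.

Consider the limit of $s\,r_m(u)+s'r_m(u')$. If $s=s'$, it equals
$s\,b(u)+s'b(u')$ when $u,u'\in I_0$, and $s\cdot\infty$ otherwise. If $s=-s'$,
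it equals $s\,\delta(u,u')$. This is $s\,b(u)+s'b(u')$ when $u$ and $u'$ are
equivalent, and otherwise it is infinite with the sign of $s(a(u)-a(u'))$. In
all cases, $\Lambda(s\,r_m(u)+s'r_m(u'))$ converges to the value that
\eqref{gmu} assigns to the pairs $(s\,a(u),s\,b(u))$ and $(s'a(u'),s'b(u'))$.

Let $\mu$ be the law of $(s\,a(u),s\,b(u))$ when $(u,s)$ has density $g$. With
$p^{(m)}_{il}:=\Lambda(s_ir_m(u_i)+s_lr_m(u_l))$ we have
\[
 \bbP(G^{(m)}_n=F)=\sum_{s_1,\dots,s_n}\int_{(0,1)^n}
 \pi_{p^{(m)}}(F)\prod_{i=1}^n g_m(u_i,s_i)\,du_1\cdots du_n .
\]
The first factor converges pointwise and boundedly, hence in $L^1$. The product
is bounded and converges weak$^*$, as is seen by testing it against product
functions. Thus the expression converges to the corresponding probability for
$G_\mu$, and the limit of the sequence lies in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgraph}]
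By Lemma \ref{Lclosed}, the laws in $\cC$ are summarized, and hence so are
their mixtures. Since $\cC$ is a compact metric space, the set of these
mixtures is compact. By de Finetti's theorem it contains every mixed
$\beta$-model, so by Theorem \ref{Tmain} it contains every summarized
exchangeable law. Finally, each $G_\mu$ is dissociated. A dissociated law is
extreme, so if it is a mixture of laws in $\cC$, then it belongs to $\cC$.
\end{proof}

\section{Random hypergraphs with given degrees}\label{Sfinite}

For $x\in\bbR^{\binom{[m]}k}$, let
$D_S(x):=(\partial x)_S/\binom{m-j}{k-j}$, the average of $x_e$ over
$e\supset S$. A point of $\cBc_m$ maximizes $H$ among all weightings with the
same degrees. We need a stable version of this fact.

\begin{lemma}\label{Lstable}
There is a constant $K=K(j,k)$ with the following property. Let $m\ge k+j$,
$p\in\cBc_m$, $q\in[c,1-c]^{\binom{[m]}k}$ and $0<\eps\le c/(2K)$. If
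$|D_S(p-q)|<\eps$ for all $S$, then
\[
 H(q)\le H(p)+\frac{2K\eps}{c}\binom mk .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $p_e=\Lambda(\theta_e)$ with
$\theta=\partial^*\beta$. Let $A$ and $T$ be the averages over $e$ of
$|\theta_e|$ and of $(p_e-q_e)\theta_e$, respectively.

On a set of $k+j$ vertices, \eqref{inj} shows that the average of $|\beta_S|$
is at most a constant $K_0=K_0(j,k)$ times the average of $|\theta_e|$.
Averaging over all such subsets gives the same inequality on $[m]$. Since
$\langle p-q,\theta\rangle=\langle\partial(p-q),\beta\rangle$, the number $T$
is $\binom kj$ times the average of $D_S(p-q)\beta_S$. Hence $T\le K\eps A$,
where $K:=\binom kjK_0$.

If $\theta_e\ge0$, then $p_e-q_e\ge c-\exp(-\theta_e)$, and so
$(p_e-q_e)\theta_e\ge c|\theta_e|-1$. By symmetry the last bound also holds if
$\theta_e<0$. Thus $cA-1\le T\le K\eps A\le cA/2$. It follows that $A\le2/c$
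and $T\le2K\eps/c$.

Finally, $h$ is concave and $h'(p_e)=-\theta_e$, so
$h(q_e)\le h(p_e)+(p_e-q_e)\theta_e$. Summing over $e$ completes the proof.
\end{proof}

Lemma \ref{Lstable} requires all degrees to be close, while \eqref{interior}
controls them only on average. The gap disappears when we sample a fixed number
of vertices.

\begin{lemma}\label{Llower}
Under the assumptions of Theorem \ref{Tfinite},
$\log N(d_n)\ge H(q_n)-o(n^k)$.
\end{lemma}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along
which the inequality holds.

\smallskip\noindent\emph{Step 1: passing to a limit.}
Let $v_1,v_2,\dots$ be i.i.d.\ uniform on $[n]$ and independent of $\Gamma_n$.
For $e\in\binom{\bbN}k$ with $|v(e)|=k$, let $X^n_e$ be the indicator of
$v(e)\in\Gamma_n$ and let $Q^n_e:=(q_n)_{v(e)}$. If $|v(e)|<k$, let $X^n_e:=0$
and $Q^n_e:=1/2$. By compactness we may assume that $(X^n,Q^n)$ converges in
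distribution to an exchangeable array $(X,Q)$. Then $c\le Q_e\le1-c$ and
\begin{equation}\label{limq}
 H(q_n)\Big/\binom nk\to\E h(Q_e).
\end{equation}
Let $G$ be the random $k$-graph with indicators $X_e$, and define $P_e$ by
\eqref{Pe}.

Let $U\subset[n]$. Given the status of all $k$-sets not contained in $U$, the
induced subgraph $\Gamma_n[U]$ is uniform among the $k$-graphs on $U$ with a
certain degree sequence. Hence two $k$-graphs on $U$ with the same degree
sequence are equally likely. For fixed $m$, the vertices $v_1,\dots,v_m$ are
distinct with probability tending to $1$. Thus $G$ is summarized, and Theorem
\ref{Tmain} gives $P^{[m]}\in\cBc_m$ a.s.\ for every $m$.

\smallskip\noindent\emph{Step 2: comparing $P$ and $Q$.}
Fix $m\ge k+j$, a $j$-set $S\subset[m]$ and $\eps>0$, and let
$r:=\lfloor(m-j)/(k-j)\rfloor$. In this step $D_S$ is applied to restrictions
to $[m]$. Condition on $\Gamma_n$ and $(v_i)_{i\in S}$. Then $D_S(X^n-Q^n)$ is
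a $U$-statistic of order $k-j$ in $m-j$ i.i.d.\ variables, with a kernel taking
values in $[-1,1]$. By Hoeffding's inequality for $U$-statistics
\cite[(5.7)]{Hoeffding}, it differs from its conditional mean by $\eps$ or more
with probability at most $2\exp(-r\eps^2/2)$. When $|v(S)|=j$, this mean equals
\[
 (k-j)!\,n^{j-k}(d_n-\partial q_n)_{v(S)}+O(1/n),
\]
which tends to $0$ in probability by \eqref{interior}. Letting $n\to\infty$, we
obtain
\[
 \bbP\bigl(|D_S(X-Q)|>2\eps\bigr)\le2\exp(-r\eps^2/2).
\]
By Lemma \ref{Lcond}, $D_S(X-P)$ is, given $\cO_m$, an average of at least $r$
independent centred variables in $[-1,1]$. Hence also
\[
 \bbP\bigl(|D_S(X-P)|\ge\eps\bigr)\le2\exp(-r\eps^2/2).
\]
There are only $\binom mj$ sets $S$. Therefore $\max_S|D_S(P-Q)|<3\eps$ with
probability tending to $1$ as $m\to\infty$. For small $\eps$, Lemma
\ref{Lstable} shows that on this event
\[
 H(Q^{[m]})\le H(P^{[m]})+\frac{6K\eps}{c}\binom mk .
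\]
We divide by $\binom mk$, take expectations, and let $m\to\infty$ and then
$\eps\to0$. Since $h$ is bounded, this gives
\begin{equation}\label{qp}
 \E h(Q_e)\le\E h(P_e).
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
We write $\Ent$ for Shannon entropy. Order the $k$-subsets of $[n]$, and let
$w_e$ be the conditional entropy of the indicator of $e\in\Gamma_n$ given the
earlier indicators. By the chain rule, $\sum_ew_e=\log N(d_n)$. For an $m$-set
$U$, the conditional entropy of $\Gamma_n[U]$ given all other indicators is
$\E\log N(\partial(\Gamma_n[U]))$, by Step 1. Since conditioning reduces
entropy, this is at most $\sum_{e\subset U}w_e$. Averaging over $U$ and letting
$n\to\infty$, we find
\begin{equation}\label{chain}
 \liminf_{n\to\infty}\frac{\log N(d_n)}{\binom nk}
 \ge\frac{\E\log N(\partial G_m)}{\binom mk}.
\end{equation}
The sequence $\partial G_m$ takes at most $\exp(O(m^j\log m))$ values. Hence,
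using Lemma \ref{Lcond},
\begin{align*}
 \E\log N(\partial G_m)
 &\ge\Ent(G_m)-\Ent(\partial G_m)
 \ge\Ent(G_m\mid\cO_m)-O(m^j\log m)\\
 &=\binom mk\E h(P_e)-O(m^j\log m).
\end{align*}
Since $j<k$, letting $m\to\infty$ shows that the left-hand side of
\eqref{chain} is at least $\E h(P_e)$. The lemma follows from \eqref{limq} and
\eqref{qp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfinite}]
Write $p_n:=p(d_n)$. For fixed $\lambda\in(0,1)$, the vectors
$(1-\lambda)p_n+\lambda q_n$ satisfy the assumptions on $q_n$, with $\lambda c$
in place of $c$. Lemma \ref{Llower} and concavity give
$\log N(d_n)\ge(1-\lambda)H(p_n)-o(n^k)$. As $\lambda$ is arbitrary,
\begin{equation}\label{lower}
 \log N(d_n)\ge H(p_n)-o(n^k).
\end{equation}
Let $x_n$ be the vector of probabilities $\bbP(e\in\Gamma_n)$. Then
$\partial x_n=d_n$, so subadditivity of entropy gives
\begin{equation}\label{upper}
 \log N(d_n)\le H(x_n)\le H(p_n).
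\end{equation}
This proves \eqref{count}, and shows that both gaps in \eqref{upper} are
$o(n^k)$.

The first gap is the relative entropy of $\Gamma_n$ with respect to $G(x_n)$.
Marton's inequality \cite{Marton} says that a law on $\{0,1\}^M$ with relative
entropy $R$ with respect to a product law can be coupled with it so that the
expected Hamming distance is at most $\sqrt{MR/2}$. Thus $\Gamma_n$ and
$G(x_n)$ can be coupled to differ in $o(n^k)$ edges on average.

For the second gap, $h''\le-4$ and the maximality of $p_n$ give
\[
 H(p_n)\ge H\Bigl(\frac{p_n+x_n}2\Bigr)
 \ge\frac{H(p_n)+H(x_n)}2+\frac12\|p_n-x_n\|_2^2 .
\]
Hence $\|p_n-x_n\|_2^2=o(n^k)$, and so $\|p_n-x_n\|_1=o(n^k)$ by the
Cauchy--Schwarz inequality. The natural coupling of $G(x_n)$ and $G(p_n)$
completes the proof.
\end{proof}

In Example \ref{Ereg} we take all entries of $q_n$ equal to $\alpha$. The
average $\alpha_n$ of the entries of $p_n$ is the density of $F_n$, so
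$\alpha_n\to\alpha$. Lemma \ref{Llower}, \eqref{upper} and $h''\le-4$ yield
\[
 \binom nkh(\alpha)-o(n^k)\le H(p_n)
 \le\binom nkh(\alpha_n)-2\sum_e\bigl((p_n)_e-\alpha_n\bigr)^2 .
\]
Thus $\|p_n-q_n\|_1=o(n^k)$, and the claim in the example follows from Theorem
\ref{Tfinite}.

\begin{problem}
Suppose that $d_n=\partial q_n$ exactly in Theorem \ref{Tfinite}. Is the error
in \eqref{count} then $O(n^j\log n)$ for all $j<k$?
\end{problem}

\section{A degree sequence with only one realization}\label{Scounter}

We construct a $3$-graph that can be deformed fractionally without changing its
degrees, while the smallest integer deformation needs more triples than there
are.

\begin{proof}[Proof of Theorem \ref{Tcounter}]
Let $L$ be a large integer. The vertex set is the disjoint union of classes
\[
 A_i\ (0\le i\le L+3),\qquad B_i\ (0\le i\le L),\qquad C_i\ (i\in\{0,L\}),
\]
where a class with index $i$ has $\lceil2^{(L-i)/3}\rceil+1$ vertices. Thus
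$n=\Theta(2^{L/3})$. Let $\gamma$ be the function on the vertices that equals
$(-2)^i$ on $A_i$, $13(-2)^i$ on $B_i$ and $-5(-2)^i$ on $C_i$. Call a triple
$e$ \emph{null} if $(\partial^*\gamma)_e=0$.

Since $1$, $13$ and $-5$ are odd, the two smallest indices in a null triple are
equal and the third index is larger. The possible sums of two of these three
coefficients are $2$, $26$, $-4$, $8$, $-10$ and $14$. The sum $14$ cannot be
cancelled, and $-10$ would require two classes $C_i$ with consecutive indices.
Hence the null triples form the following \emph{cells}, where we list the
classes of the three vertices:
\begin{equation}\label{cells}
\begin{aligned}
 &A_iA_iA_{i+1}\quad(0\le i\le L+2),&\qquad
 &B_iB_iB_{i+1}\quad(0\le i\le L-1),\\
 &A_iC_iA_{i+2}\quad(i\in\{0,L\}),&
 &B_iC_iA_{i+3}\quad(i\in\{0,L\}).
\end{aligned}
\end{equation}
A cell with index $i$ contains at least $2^{L-i-2}$ triples. The cell
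$B_0C_0A_3$ contains $(1+o(1))2^{L-1}$ triples as $L\to\infty$.

Let $z$ be a real vector supported on the null triples. Denote its sums over
the four kinds of cells in \eqref{cells} by $a_i$, $b_i$, $x_i$ and $y_i$,
respectively, and let these symbols be $0$ for other indices. The sum of
$\partial z$ over each class vanishes if and only if
\begin{equation}\label{system}
\begin{aligned}
 x_i+y_i&=0&\quad&(i\in\{0,L\}),\\
 2b_i+b_{i-1}+y_i&=0&&(0\le i\le L),\\
 2a_i+a_{i-1}+x_i+x_{i-2}+y_{i-3}&=0&&(0\le i\le L+3).
\end{aligned}
\end{equation}
This system has exactly one solution for each value of $y_L$. Indeed, the
second line determines all $b_i$ and gives
\begin{equation}\label{ratio}
 y_0=-(-2)^Ly_L .
\end{equation}
The first line then determines $x_0$ and $x_L$, and the third line with
$i=L+3,\dots,1$ determines all $a_i$. The remaining equation, for $A_0$,
follows from the others. This is because the left-hand sides in \eqref{system},
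weighted by the values of $\gamma$ on the classes, add up to zero identically.

The term $x_i+x_{i-2}+y_{i-3}$ is non-zero for at most six indices $i$, and its
absolute value is at most $2^{L-i+3}|y_L|$. Solving downwards from $i=L+3$, we
therefore obtain
\begin{equation}\label{size}
 |a_i|,\ |b_i|,\ |x_i|,\ |y_i|\ \le\ 24\cdot2^{L-i}|y_L| .
\end{equation}

Take the solution with $y_L=1/100$, and define $z$ by spreading each sum evenly
over its cell. Then $|z_e|\le1$ by \eqref{size}. Moreover, $\partial z$ is
constant on each class, so $\partial z=0$. Let $F$ consist of all triples with
$(\partial^*\gamma)_e>0$ and all null triples with $z_e<0$, and let
$d:=\partial F$.

The vector $F+z$ has entries in $[0,1]$ and satisfies $\partial(F+z)=d$. On the
cell $B_0C_0A_3$ we have $|z_e|=1/50+o(1)$, by \eqref{ratio}. Consequently,
\[
 H(p(d))\ge H(F+z)\ge\bigl(h(1/50)+o(1)\bigr)2^{L-1}\ge cn^3 .
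\]

Finally, suppose that $\partial F'=d$, and let $z':=F'-F$. Then
$\sum_ez'_e(\partial^*\gamma)_e=0$, and every term in this sum is at most $0$.
Hence $z'$ is supported on the null triples, and its cell sums form an integer
solution of \eqref{system}. The cell $B_0C_0A_3$ has fewer than $2^L$ triples,
so $|y_0|<2^L$. By \eqref{ratio}, $y_L=0$, and thus all cell sums vanish. Each
cell is either contained in $F$ or disjoint from it, so $z'$ does not change
sign on a cell. It follows that $z'=0$, and $N(d)=1$.
\end{proof}

\begin{remark}
This example also shows why Section \ref{Sanal} is needed. Since $N(d)=1$, the
vector $p=F$ satisfies $M_w(p)=M_{-w}(p)=0$ for every non-zero simple trade
$w$. However, a suitable positive multiple $w$ of the rational vector $z$ is a
trade with $M_w(p)=0$ and $M_{-w}(p)=1$. Thus $p\notin\cBc_n$, by Lemma
\ref{Lalg}.
\end{remark}

\end{document}
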